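\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cupp}{\operatorname{cup}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\crk}{\operatorname{charrank}}
\newcommand{\Z}{\mathbb Z_2}
\newcommand{\G}{\widetilde G}
\newcommand{\SSS}{\mathcal S}
\newcommand{\HH}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Cup-length of oriented Grassmann manifolds]{Cup-length of oriented Grassmann manifolds of five-planes and of $k$-planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $\Z$-cup-length of the Grassmann manifold $\G_{n,5}$ of oriented $5$-planes in $\mathbb R^n$ for every $n\ge20$. For general $k$ we show that the $\Z$-cup-length of $\G_{n,k}$ is $\frac n4\log_2^2(k/\log_2k)+O(n\log k)$, uniformly in $n\ge2k$. We also settle the conjecture of Matszangosz and Wendt on the characteristic rank of the canonical bundle over $\G_{n,k}$, $k\le n/2$: it holds apart from two infinite families of exceptions.
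\end{abstract}

\maketitle

\section{Introduction}

The \emph{$\Z$-cup-length} $\cupp(X)$ of a space $X$ is the largest number of positive dimensional classes in $H^*(X;\Z)$ whose product is nonzero. It bounds the Lyusternik--Shnirel'man category from below: $\cat(X)\ge1+\cupp(X)$.

For the Grassmann manifold $G_{n,k}$ of $k$-planes in $\mathbb R^n$, Stong \cite{Stong} found the cup-length when $k\le4$. The manifold $\G_{n,k}$ of oriented $k$-planes is harder to handle, because its cohomology is not generated by the Stiefel--Whitney classes $\widetilde w_2,\ldots,\widetilde w_k$ of the canonical bundle $\widetilde\gamma_{n,k}$. As usual, it is enough to consider $n\ge2k$. The case $k=2$ is treated in \cite{KR}. For $k=3$ the answer was conjectured by Fukaya \cite{Fukaya} and proved by Colovi\'c and Prvulovi\'c \cite{CP}. The case $k=4$ was recently completed by Suboti\'c \cite{Subotic}, after partial results in \cite{Rusin,JOPS}. To our knowledge, only estimates such as those of \cite{Korbas} have been available for $k\ge5$.

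Our main result concerns $k=5$.

\begin{theorem}\label{thm1}
Let $n\ge20$, and let $t\ge4$ be the integer with $2^t<n\le2^{t+1}$. Then $\cupp(\G_{20,5})=22$, $\cupp(\G_{36,5})=46$, and in all other cases
\[\cupp(\G_{n,5})=\begin{cases}
\max\{13\cdot2^{t-3},\lfloor3n/2\rfloor\}-7,&2^t<n\le2^t+2^{t-1},\\
19\cdot2^{t-3}-7,&n=2^t+2^{t-1}+1,\\
\lfloor3n/2\rfloor+2^{t-2}-7,&2^t+2^{t-1}+2\le n\le2^{t+1}.
\end{cases}\]
\end{theorem}

The cup-length is attained by a monomial in Stiefel--Whitney classes multiplied by one further class. Table \ref{table} lists such monomials.

\begin{table}[h]
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{||l|l|l||}
\hline
$n$&a longest nonzero monomial&$i$\\
\hline\hline
$2q<n\le13q/6$&$\widetilde w_2^{2q-1}\widetilde w_3^{q-6}\widetilde w_4^{q/4-1}$&\\
\hline
$13q/6<n\le3q$&$\widetilde w_2^{3q-1}\widetilde w_3^{q-6-2i}\widetilde w_4^{q/2-1-i}\widetilde w_5^{\epsilon}$&$\lceil(3q-n)/2\rceil$\\
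\hline
$n=3q+1$&$\widetilde w_2^{4q-7}\widetilde w_3\widetilde w_4^{3q/4-2}$&\\
\hline
$3q+2\le n\le4q$&$\widetilde w_2^{4q-1}\widetilde w_3^{2q-6-2i}\widetilde w_4^{q/2-1-i}\widetilde w_5^{\epsilon}$&$\lceil(4q-n)/2\rceil$\\
\hline
\end{tabular}
\medskip
\caption{Here $n\ge38$, $q=2^{t-1}$, and $\epsilon\in\{0,1\}$ is the parity of $n$.}
\label{table}
\end{table}

We do not treat the ten manifolds $\G_{n,5}$ with $10\le n\le19$, and we do not obtain an exact formula for $k\ge6$. For arbitrary $k$ we determine the cup-length asymptotically, with no restriction on $n$.

\begin{theorem}\label{thm2}
Let $n\ge2k\ge8$, and let $r$ be the largest integer with $r2^{r+1}\le k$. Then $\left|\cupp(\G_{n,k})-nr^2/4\right|\le11nr$. In particular,
\[\cupp(\G_{n,k})=\frac n4\left(\log_2k-\log_2\log_2k\right)^2+O(n\log k)\]
with an absolute implied constant. The same statements hold for $G_{n,k}$.
\end{theorem}

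The \emph{characteristic rank} $\crk(\widetilde\gamma_{n,k})$ is the largest $d$ such that all classes of dimension at most $d$ in $H^*(\G_{n,k};\Z)$ are polynomials in $\widetilde w_2,\ldots,\widetilde w_k$. It was computed for $k=3$ in \cite{PPR} and for $k=4$ in \cite{PR}, and it enters the proofs in both \cite{CP} and \cite{Subotic}. For $k\ge5$, Matszangosz and Wendt \cite{MW1} conjectured formula (\ref{conj}) below. In \cite{MW2} they proved that it is an upper bound, with equality for $k=5$, $n\in\{2^t-1,2^t\}$, and for $k=6$, $n=2^t$. We show that the formula is correct, with exactly two exceptions for each $t$.

\begin{theorem}\label{thm3}
Let $t\ge4$, $2^t<n\le2^{t+1}$ and $5\le k\le n/2$. Then
\begin{equation}\label{conj}
\crk(\widetilde\gamma_{n,k})=\min\{2^{t+1}-2,\ k(n-2^t)+2^t-2\},
\end{equation}
unless $n=2^t+2$ and $k\in\{2^{t-1},2^{t-1}+1\}$. In these two cases the characteristic rank is $2^{t+1}-3$.
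\end{theorem}

We use two tools in place of Gr\"obner bases. The first is a recursion for the Jordan blocks of multiplication by $w_1$ on $H^*(G_{n,k};\Z)$. It is a graded analogue, for a nilpotent operator, of the formula of Himstedt and Symonds \cite{HS} for exterior powers of modules over cyclic $2$-groups, and its proof adapts their Koszul complex argument. Exterior squares of nilpotent operators were treated by Korhonen \cite{Korhonen}. The numbers of blocks starting or ending in each degree give the Betti numbers of $\G_{n,k}$, which Ozawa \cite{Ozawa} studied by Morse theory. The second tool is the Cartier operator, which relates characteristic numbers of $G_{2n,5}$ and $G_{n,5}$. Computing with symmetric polynomials goes back to Stong \cite{Stong}, and the final reduction to Stiefel--Whitney monomials follows \cite{CP,Subotic}.

Section \ref{prel} fixes notation. In Section \ref{jordan} we find the Jordan blocks and prove Theorem \ref{thm3}. Section \ref{numbers} contains the calculations for $k=5$, from which Theorem \ref{thm1} is deduced in Section \ref{five}. Theorem \ref{thm2} is proved in Section \ref{all}. From now on, cohomology has $\Z$ coefficients.

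\section{Background on the cohomology algebra $H^*(\G_{n,k})$}\label{prel}

Given $n$, we write
\[L=2^t<n\le N=2^{t+1},\qquad s=n-L,\qquad m=N-n,\]
so that $s+m=L$. Let $P=\Z[x_1,\ldots,x_k]$, and let $R=\Z[w_1,\ldots,w_k]$ be its subring of symmetric polynomials. We write $h_a$, $p_a$ and $S_\lambda$ for the complete, power sum and Schur polynomials (see \cite{Mac}). Then $H^*(G_{n,k})=R/(h_{n-k+1},\ldots,h_n)$, and the relations form a regular sequence.

Let $W_{n,k}$ and $K_{n,k}$ be the cokernel and the kernel of multiplication by $w_1$ on $H^*(G_{n,k})$. The Gysin sequence of the double covering gives
\[0\to W_{n,k}\to H^*(\G_{n,k})\to K_{n,k}\to0,\]
and $W_{n,k}$ is the subalgebra generated by $\widetilde w_2,\ldots,\widetilde w_k$. Poincar\'e duality on $G_{n,k}$ pairs $W_{n,k}$ perfectly with $K_{n,k}$.

Let $\mu(n,k)$ be the lowest degree in which $K_{n,k}$ is nonzero. Thus $\mu(n,k)=\mu(n,n-k)$, and $\mu(n,k)=\crk(\widetilde\gamma_{n,k})+1$ in the range of Theorem \ref{thm3}. The first relation has degree $n-k+1$, so $\mu(n,k)\ge n-k$ for $k\ge1$. For $k=3$, and hence for $k\ge3$, the polynomial $h_a$ is not divisible by $w_1$ unless $a+3$ is a power of two \cite[Lemma 3.8]{CP}. Applying this to the first two relations, we get for $k\ge3$:
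\begin{equation}\label{easy}
\begin{aligned}
\mu(n,k)&\ge n-k+1&&\text{if $n-k+4$ is not a power of two},\\
\mu(n,k)&\ge n-k+2&&\text{if, in addition, $n-k+5$ is not one}.
\end{aligned}
\end{equation}
We also need the following part of Stong's theorem \cite{Stong} on the height of $w_1$:
\begin{equation}\label{stong}
w_1^{N-1}\ne0\text{ in }H^*(G_{n,k})\quad\text{if }3\le k\le n-3\text{ and }n\ge L+2.
\end{equation}

Let $\SSS=\Z[v_0,v_1,\ldots]$, where $v_i$ has degree $i$, and let $\SSS^k$ be the span of the products of $k$ variables. The linear map $\pi\colon P\to\SSS^k$, $x^\alpha\mapsto v_{\alpha_1}\cdots v_{\alpha_k}$, is the projection onto the coinvariants of the symmetric group. Hence $\SSS^k$ is an $R$-module. The element $p_a$ acts as the derivation $v_i\mapsto v_{i+a}$, and $1+w_1+\cdots+w_k$ acts as the ring homomorphism $v_i\mapsto v_i+v_{i+1}$.

Let $\Lambda^k$ be the quotient of $\SSS^k$ by the monomials divisible by a square, and put $\varepsilon_k=v_0\cdots v_{k-1}$. In $\Lambda^k$ we have
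\[S_\lambda\varepsilon_k=v_{I(\lambda)},\qquad\text{where }I(\lambda)=\{\lambda_i+k-i\mid1\le i\le k\},\quad v_I=\prod_{i\in I}v_i.\]
So $\Lambda^k$ is a free $R$-module on $\varepsilon_k$. Setting $v_i=0$ for $i\ge n$, we obtain an isomorphism of $R$-modules
\begin{equation}\label{wedge}
H^*(G_{n,k})\cong\Lambda^k\langle v_0,\ldots,v_{n-1}\rangle,
\end{equation}
which raises degrees by $\binom k2$. In particular, symmetric polynomials in the ideal $(x_1^n,\ldots,x_k^n)$ vanish in $H^*(G_{n,k})$; for instance, $w_1^N=0$. We write $\int_nf$ for the value of $f\in R$ on the fundamental class of $G_{n,k}$. By (\ref{wedge}), $\int_{n+1}w_kf=\int_nf$.

\section{Multiplication by $w_1$}\label{jordan}

\subsection{Jordan blocks}
We regard $H^*(G_{n,k})$ as a graded module over $A=\Z[D]/(D^N)$, with $D$ acting as $w_1$. It is a direct sum of \emph{blocks} $J(\alpha,\beta)$, where $J(\alpha,\beta)$ is the cyclic module that is nonzero exactly in degrees $\alpha,\ldots,\beta$. The blocks of length $N$ are the free ones.

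\begin{theorem}\label{blocks}
The non-free blocks of $H^*(G_{n,k})$, counted with multiplicity, arise as follows. Choose integers $0\le i\le s$ and $0\le j\le m$ with $2i+j=k$, and put
\[i'=s-i,\qquad j'=m-j,\qquad\kappa_{ij}=ii'+ij'+i'j.\]
Choose a partition $\lambda$ fitting in an $i\times i'$ rectangle, and a block $J(\alpha,\beta)$ of $H^*(G_{m,j})$. Take
\[J(\alpha,\beta)\ \text{ if $i+j$ is even},\qquad J(\beta-L+1,\alpha+L-1)\ \text{ if $i+j$ is odd},\]
and raise its degrees by $\kappa_{ij}+2|\lambda|$.
\end{theorem}

\begin{proof}
Write $M\simeq M'$ if two graded $A$-modules become isomorphic after deleting free summands. Let $\Omega^{-1}M$ be the cokernel of an embedding of $M$ in a free module, and let $M[c]$ be $M$ with degrees raised by $c$. For a non-free block, $\Omega^{-1}J(\alpha,\beta)\simeq J(\beta-N+1,\alpha-1)$, and so $\Omega^{-2}M\simeq M[-N]$. A module is free if and only if the differential $D^L$ on it is acyclic. Since $A$ is self-injective, an injection $M'\to M$ that factors through a free module has cokernel $\simeq M\oplus\Omega^{-1}M'$.

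Let $T_n=\Z[v_0,\ldots,v_{n-1}]/(v_0^2,\ldots,v_{L-1}^2)$, where $D$ is the derivation $v_a\mapsto v_{a+1}$ and $v_a=0$ for $a\ge n$. Let $T_n^j$ be the span of the products of $j$ variables. With the differential $D^L$, the algebra $T_N$ is the tensor product of the Koszul complexes $\Z[v_a,v_{a+L}]/(v_a^2)$, $0\le a<L$. So $T_N^j$ is free for $j>0$, and by the K\"unneth formula so is its tensor product with any $A$-module.

The $D$-stable space $U=\langle v_n,\ldots,v_{N-1}\rangle$ is spanned by a regular sequence in $T_N$, with quotient $T_n$. Hence there is an exact sequence of $A$-modules
\[0\to\Lambda^jU\to\Lambda^{j-1}U\otimes T_N^1\to\cdots\to T_N^j\to T_n^j\to0,\]
which gives $T_n^j\simeq\Omega^{-j}\Lambda^jU$.

The exterior algebra on $v_0,\ldots,v_{n-1}$ is the quotient of $T_n$ by the regular sequence $v_L^2,\ldots,v_{n-1}^2$. For $a\ge0$ we have
\[D^{N-1}(v_av_{a+1})=\sum_{c=0}^{N-1}v_{a+c}v_{a+N-c}=v_{a+L}^2.\]
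So, if $\psi$ denotes multiplication by $v_av_{a+1}$ on one of the successive quotients $M$, then multiplication by $v_{a+L}^2$ is $\operatorname{ad}(D)^{N-1}\psi=\sum_cD^c\psi D^{N-1-c}$. This map factors through the free module $A\otimes M$, by way of $y\mapsto\sum_cD^c\otimes\psi(D^{N-1-c}y)$. Dividing by the squares one at a time, we obtain
\[\Lambda^k\langle v_0,\ldots,v_{n-1}\rangle\simeq\bigoplus_{2i+j=k}\ \bigoplus_{L\le c_1<\cdots<c_i<n}\big(\Omega^{-(i+j)}\Lambda^jU\big)[2c_1+\cdots+2c_i].\]
By (\ref{wedge}), $\Lambda^jU\cong H^*(G_{m,j})[jn+\binom j2]$, and all its blocks have length at most $L$. The sequences $(c_1,\ldots,c_i)$ correspond to the partitions $\lambda$, with $\sum c_h=iL+\binom i2+|\lambda|$. The theorem now follows from the identity
\[2\sum c_h+jn+\binom j2-\binom k2-(i+j)L=\kappa_{ij}+2|\lambda|.\qedhere\]
\end{proof}

The space $K_{n,k}$ is spanned by the top elements of the blocks. Free blocks end in degrees at least $N-1$, while $w_1^N=0$. Therefore
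\begin{equation}\label{rec}
\mu(n,k)=\min\Big\{N-1,\ \min_{i,j}\beta_{ij}\Big\},\qquad
\beta_{ij}=\kappa_{ij}+\begin{cases}L-1,&i+j\text{ odd},\\ \mu(m,j),&i+j\text{ even}.\end{cases}
\end{equation}

\subsection{The characteristic rank}

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $l=n-k=2i'+j'$ and
\[T=\min\{N-1,\ s\cdot\min(k,l)+L-1\}.\]
The upper bound $\mu(n,k)\le T$ is known \cite{MW2}. Indeed, if $ks<L$, then $w_1^{L-1}w_k^s$ is a nonzero element of $K_{n,k}$, by (\ref{stong}) for $G_{L,k}$. If $s=2$, then $\kappa_{1,k-2}=L-1$ and $\mu(m,k-2)\le L-1$, so $\mu(n,k)\le N-2$. For $s=2$ and $k\le l$, the inequality $T>N-2$ is equivalent to $k\ge L/2$. Hence it suffices to show, for $k,l\ge5$, that
\[\beta_{ij}\ge T\quad\text{if }s\ne2,\qquad\beta_{ij}\ge\min\{T,N-2\}\quad\text{if }s=2.\]
This claim is unchanged when $(k,i,j)$ and $(l,i',j')$ are interchanged. We prove it by induction on $L$, for $L\ge16$ and also for $L=8$, $s\ge5$. The induction hypothesis is used only in the form
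\begin{equation}\label{ih}
\mu(m,j)=L-1\quad\text{if }L\ge16,\ s<L/4\text{ and }j,j'\ge5.
\end{equation}

If $j=0$, then $\kappa_{ij}=i(L-i)$ with $i\ge3$ and $L-i=i'+j'\ge3$. So $\beta_{ij}\ge3(L-3)\ge N-1$. We may therefore assume that $j,j'\ge1$, and then $\mu(m,j)\ge\max\{j,j'\}$.

\underline{Case 1}: $ii'=0$, say $i=0$. Then $j=k$ and $\kappa_{ij}=ks$. The claim is clear for odd $k$. Let $k\ge6$ be even; since $k<m$, we have $L\ge16$.

If $s\ge L/4$, then $\beta_{ij}\ge ks+m-k\ge N-1$, unless $(L,s,k)=(16,4,6)$. In that case we use $\mu(12,6)\ge7$, from (\ref{easy}). If $s<L/4$ and $j'\ge5$, then (\ref{ih}) applies. If $s<L/4$ and $j'\le4$, then $\beta_{ij}\ge k(s+1)\ge(L-s-4)(s+1)$. This is at least $L+5\ge T$ for $s=1$, at least $N-2$ for $s=2$, and at least $N-1$ for $s\ge3$.

\underline{Case 2}: $i,i'\ge1$. Put $a=i-1$ and $a'=i'-1$. Then
\[\kappa_{ij}=L-1+X,\qquad X=aa'+aj'+a'j,\]
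and $X\ge1$ if $s\ge3$. So the claim holds if $i+j$ is odd, and also if $\mu(m,j)=L-1$.

Let $i+j$ be even, and assume that $j\le j'$. From $\mu(m,j)\ge j'$ we get
\[\beta_{ij}-(N-1)\ge E:=(s-3)(j-1)-3+aY,\qquad Y=a'+j'-j.\]
If $j\le2$, then $a,Y\ge1$ because $k,l\ge5$. Since $a+Y=L-2-2j$, we have $aY\ge L-3-2j$, and $E\ge0$ follows. We also have $E\ge0$ if $j\ge3$, $s\ge5$, and if $j\ge4$, $s=4$. If $j\ge5$ and $s\le3$, then (\ref{ih}) applies.

There remain the cases $s=4$, $j=3$ and $s\le3$, $j\in\{3,4\}$, all with $L\ge16$. If $a\ge1$, then $s\ge3$ and $Y\ge m-2j\ge5$, so $E\ge0$. If $a=0$, then $j=3$ by parity, $k=5$, and $\beta_{ij}=L+3s-7+\mu(L-s,3)$. By (\ref{easy}), this is at least $N$, $N-2$, $N-5$ for $s=4,3,2$ respectively. In each case it is at least $T$.
\end{proof}

\subsection{The kernel of $w_1$ for $k=5$}
The classes $\zeta_1=w_1^{N-1}$ and $\zeta_2=w_1^{L-1}w_5^s$ lie in $K_{n,5}$. They are the descended and ascended classes of \cite{MW1,MW2}.

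\begin{proposition}\label{gens}
Let $n\ge17$. The $W_{n,5}$-module $K_{n,5}$ is generated by $\zeta_1$ and $\zeta_2$ in degrees at most $2n-11$. If neither $m+1$ nor $m+2$ is a power of two, this holds in degrees at most $2n-9$.
\end{proposition}

\begin{proof}
Let $R'=\Z[w_2,\ldots,w_5]$. The quotient $K_{n,5}/R'\zeta_1$ has a basis formed by the top elements of the non-free blocks. In Theorem \ref{blocks}, the blocks with $(i,j)=(1,3)$ end in degrees at least $L+3s-7+\mu(m,3)\ge2n-10$. Under the additional hypothesis, (\ref{easy}) improves this to $2n-8$. The blocks with $(i,j)=(2,1)$ end in degrees at least $2n-9+m$, and they occur only if $m\ge1$. The blocks with $(i,j)=(0,5)$ end in the degrees $|\zeta_2|+\alpha$, where $\alpha$ runs through the degrees of a basis of $W_{m,5}$.

So, in the stated range of degrees $e$, the dimension of $(K_{n,5}/R'\zeta_1)_e$ is at most that of $R'_{e-|\zeta_2|}$. It remains to show that there is no nontrivial relation $f_1\zeta_1+f_2\zeta_2=0$ with $f_1,f_2\in R'$ in a degree $e\le2n-9$.

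Let $\chi(X)=\prod(X+x_i)$, and consider the $R$-linear map
\[\Sigma\colon R[X]/(\chi)\to R,\qquad\Sigma(\phi)=\sum_i\phi(x_i)x_i^n/\chi'(x_i).\]
It sends the basis $1,X,\ldots,X^4$ to the regular sequence $h_{n-4},\ldots,h_n$. Hence it is injective in degrees below $2n-7$ (measured in the target). With $Y=(\chi+w_5)/X$ we have $w_1\zeta_1=\Sigma(X^m\chi')$ and $w_1\zeta_2=\Sigma(Y^s\chi')$.

A relation means that $f_1\zeta_1+f_2\zeta_2=\Sigma(\phi)$ in $R$ for some $\phi$. Multiplying by $w_1$, we get $(f_1X^m+f_2Y^s)\chi'=w_1\phi$ in $R[X]/(\chi)$. Now substitute $X=x_i$ and pass to the domain $P/(w_1)$. This gives $f_1x_i^L+f_2w_5^s=0$ for all $i$, so $f_1=f_2=0$.
\end{proof}

\section{Characteristic numbers of $G_{N,5}$}\label{numbers}

In this section $N=2L=4q\ge8$ is a power of two, and $k=5$ except in Lemma \ref{cartier}. We study the numbers
\[\Phi_N(f)=\int_Nw_1^{N-1}f,\qquad[a,b,c,d]_N=\Phi_N(w_2^aw_3^bw_4^cw_5^d),\]
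and we usually omit the index $N$ from the symbol. A symbol with a non-integral entry is zero. A nonzero symbol satisfies
\begin{equation}\label{deg}
2a+3b+4c+5d=4N-24;
\end{equation}
in particular, $b\equiv d\pmod2$.

\subsection{The Cartier operator}
On a polynomial ring over $\Z$ with chosen variables, let $\mathcal C$ be the linear map that sends a monomial with exponents $2\alpha_i+1$ to the monomial with exponents $\alpha_i$, and kills monomials having an even exponent. On $R$ the chosen variables are the $w_i$. Let $C$ be the ring endomorphism of $\SSS$ given by $v_{2i+1}\mapsto v_i$, $v_{2i}\mapsto0$. Then $C\pi=\pi\mathcal C$, and so $C(g^2\sigma)=gC(\sigma)$ for $g\in R$. The next lemma is the classical invariance of the Cartier operator under a change of coordinates.

\begin{lemma}\label{cartier}
For every $k$ and $f\in R$ we have $C(f\varepsilon_k)=\mathcal C(f)\varepsilon_k$ in $\Lambda^k$.
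\end{lemma}

\begin{proof}
It suffices to take for $f$ a squarefree monomial in the $w_i$. Unless $f=w_1\cdots w_k$, the left-hand side has degree less than $\binom k2$, so it vanishes. For $f=w_1\cdots w_k$ it equals $\varepsilon_k$, because $S_{(k,\ldots,2,1)}$ occurs in $f$ with coefficient $1$.
\end{proof}

For $\sigma\in\SSS^5$, let $\varphi_N(\sigma)$ be the coefficient of $v_{N-1}^5$ in $w_1^{N-1}\sigma$. We use this notation for all powers of two. Then
\begin{equation}\label{half}
\varphi_N(f^2\sigma)=\varphi_L\big(f\,C(w_1\sigma)\big).
\end{equation}
Modulo $w_1$ we have $p_3=w_3$ and $p_5=w_5+w_2w_3$. Hence, for $N\ge4$,
\begin{equation}\label{kill}
\varphi_N\text{ vanishes on }\big(w_1,\ w_2^N,\ w_3^{N/2},\ w_5^{N/4}+(w_2w_3)^{N/4}\big)\SSS^5.
\end{equation}
This ideal contains $w_2^{3N/4}w_5^{N/4}$.

Let $\Delta=\prod_{i<j}(x_i+x_j)$. Modulo $w_1$, the Jacobi--Trudi formula for $\Delta=S_{(4,3,2,1)}$ gives $\Delta=w_5^2+w_2w_3w_5+w_3^2w_4$. Put
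\[\HH=\pi(x_2x_3^2x_4^3x_5^4\Delta)=\det(v_{i+j})_{0\le i,j\le4}.\]
Since $S_\lambda\Delta=\det(x_j^i)_{i\in I(\lambda)}$, we have
\begin{equation}\label{hankel}
S_\lambda\HH=\det(v_{i+j}),\qquad S_\lambda\Delta\HH=\det(v_{i+2j})\qquad(i\in I(\lambda),\ 0\le j\le4).
\end{equation}
The first formula shows that $\Phi_N(f)=\varphi_N(f\HH)$, so (\ref{kill}) applies to $\Phi_N$.

\begin{lemma}\label{rels}
For all $a,b,c,d\ge0$ we have
\begin{multline}\label{R0}
[a,b,c,d+2]+[a+1,b+1,c,d+1]+[a,b+2,c+1,d]\\
=\big[\tfrac{a-1}2,\tfrac{b-1}2,\tfrac{c-1}2,\tfrac{d-1}2\big]_{N/2},
\end{multline}
\begin{multline}\label{Sq2}
(a+b+c+d)[a+1,b,c,d]+b[a,b-1,c,d+1]+\tbinom a2[a-2,b+2,c,d]\\
+ac[a-1,b+1,c-1,d+1]+\tbinom c2[a,b,c-2,d+2]=0.
\end{multline}
Moreover,
\begin{align}
[a,b,c,d]&=0&&\text{if $a,c$ are even and $b\ge1$},\label{R1}\\
[a,b,c,d]&=[a-1,b+1,c+1,d-1]&&\text{if $a$ is odd, $c$ is even and $d\ge1$},\label{R2}\\
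[a,b,c,d]&=[a-1,b-1,c,d+1]&&\text{if $a,b,c,d$ are odd}.\label{R3}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{hankel}) and Lemma \ref{cartier}, $C(f\Delta\HH)=\mathcal C(f)\HH$. Together with (\ref{half}) this gives (\ref{R0}).

The total Stiefel--Whitney class of $G_{N,5}$ is $\prod_{i<j}(1+x_i+x_j)^{-2}$, which has no terms in degrees $1$ and $2$. So $Sq^1$ and $Sq^2$ into the top degree vanish. Since $Sq(w_1^{N-1})=w_1^{N-1}$, we get $\Phi_N(Sq^1f)=\Phi_N(Sq^2f)=0$. Modulo $w_1$, Wu's formula says that $Sq^1$ sends $w_2,w_3,w_4,w_5$ to $w_3,0,w_5,0$, and that $Sq^2$ sends them to $w_2^2$, $w_2w_3+w_5$, $w_2w_4$, $w_2w_5$. Now $Sq^2$ gives (\ref{Sq2}), and $Sq^1$ gives (\ref{R1}) and (\ref{R2}). Finally, (\ref{R3}) follows from (\ref{R1}) and from (\ref{R0}) for $(a-1,b-1,c,d-1)$.
\end{proof}

\subsection{Reduction to three variables}
Let $\SSS'\subset\SSS^5$ be the span of the monomials divisible by a square, and let $\SSS''\subset\SSS'$ be the span of the monomials $v_iv_j^2v_l^2$. Both are $R$-submodules.

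The ring $B=\Z[e,u,z,y]$ acts on $\SSS^3\otimes\langle v_0^2,v_1^2,\ldots\rangle$. Here $e,u,z$ act on the first factor as the elementary symmetric polynomials in three variables, and $yv_r^2=v_{r+1}^2$. We map $R$ to $B$ by $1+w_1+\cdots+w_5\mapsto(1+e+u+z)(1+y)$. Thus $w_1=e$, and modulo $e$,
\[w_2=u+y,\qquad w_3=z,\qquad w_4=uy,\qquad w_5=zy.\]
Multiplication from this tensor product to $\SSS'$ is $R$-linear, and it identifies $\SSS'/\SSS''$ with $\Lambda^3\otimes\langle v_0^2,v_1^2,\ldots\rangle\cong B$.

Let $\bar\sigma\in B/(e)$ be the class of $\sigma\in\SSS'$. For distinct $i,j,l$, the class of $v_iv_jv_lv_r^2$ is $(ijl)y^r$, where $(ijl)$ is the corresponding Schur polynomial modulo $e$. We need the values
\begin{equation}\label{schur}
\begin{gathered}
(012)=1,\qquad(013)=(124)=0,\qquad(014)=(023)=u,\\
(024)=(123)=z,\qquad(034)=u^2,\qquad(234)=z^2.
\end{gathered}
\end{equation}

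For $h\in B$, let $\xi_L(h)$ be the value of $\varphi_L$ on the image of $h(v_0v_1v_2\otimes v_0^2)$. This functional vanishes on the ideal of $B$ generated by the elements in (\ref{kill}), with $L$ in place of $N$. Since $w_3$ and $w_5$ map $\SSS''$ into $w_1\SSS''$, we have
\begin{equation}\label{xi}
\varphi_L(f\sigma)=\xi_L(f\bar\sigma)\qquad\text{for }f\in(w_3,w_5),\ \sigma\in\SSS'.
\end{equation}

\begin{lemma}\label{squares}
Let $N\ge16$ and $\rho=z^2+yw_2^2$.
\begin{itemize}
\item[(a)] If $f\in(w_3,w_5)$, then $\Phi_N(w_2f^2)=\xi_L(\rho f)$.
\item[(b)] If $(a,b,c,d)\equiv(2,2,1,2)\pmod4$ and $b\ge6$, then $[a,b,c,d]=0$.
\item[(c)] If $r$ is a power of two with $1\le r\le L/4$, then $\xi_L(w_2^{L-1}z^{2r-1}y^{L-3r-1})=1$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{hankel}), $C(S_\lambda\HH)$ is zero unless $I(\lambda)$ has exactly two even elements. In that case it is the product of a $2\times2$ and a $3\times3$ determinant. Since $w_1w_2=S_{(2,1)}+S_{(1^3)}$ and $w_1w_4=S_{(2,1^3)}+S_{(1^5)}$, we find
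\[C(w_1w_2\HH)=(v_0v_3+v_1v_2)\HH_3,\qquad C(w_1w_4\HH)=(v_1v_3+v_2^2)\HH_3,\]
where $\HH_3=v_0v_2v_4+v_0v_3^2+v_1^2v_4+v_2^3$.

(a) The first product lies in $\SSS'$, and its class is
\[(234)+(034)y+(023)y^2+(014)y^2+(012)y^3+(124)y=z^2+u^2y+y^3=\rho.\]
Now apply (\ref{half}) and (\ref{xi}).

(b) We first establish a rule for $C(w_1w_2w_3\sigma)$ modulo $w_1\SSS^5$. Modulo $w_1^2$,
\[w_1w_2w_3\equiv w_2(p_1p_3+p_4)=\sum_{i<j}\ \sum_{i'<j'}(x_i+x_j)^2x_ix_jx_{i'}x_{j'}.\]
Let $\sigma=\pi(x^\alpha)$, let $E$ be the set of indices $i$ with $\alpha_i$ even, and put $x_E=\sum_{i\in E}x_i$. The terms that survive $C$ are those in which $E$ is the symmetric difference of $\{i,j\}$ and $\{i',j'\}$. Adding them up, we get
\begin{equation}\label{rule}
C(w_1w_2w_3\sigma)\equiv\pi\big(\eta\,x^{\lfloor\alpha/2\rfloor}\big),\qquad\eta=p_3,\ x_E^2,\ x_E\quad\text{for}\quad|E|=0,\ 2,\ 4.
\end{equation}
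When $|E|=4$, we may replace $x_E$ by the remaining variable.

The symbol in (b) is $\Phi_N(w_4(w_2w_3^3w_5g^2)^2)$ for a monomial $g$. By two applications of (\ref{half}), it equals $\varphi_{L/2}(w_3g\,C(w_1w_2w_3\sigma))$, where
\[\sigma=w_5(v_1v_3+v_2^2)\HH_3=(v_3^2+v_2v_4)\big((v_1v_3v_5+v_3^3)+(v_1v_4^2+v_2^2v_5)\big).\]
We apply (\ref{rule}) to the four products and use (\ref{schur}):
\[\begin{array}{lll}
\text{product}&\text{image}&\text{class}\\ \hline
v_3^2(v_1v_3v_5+v_3^3)&p_3\big(v_1^2(v_0v_1v_2+v_1^3)\big)&zy\\
v_2v_4(v_1v_3v_5+v_3^3)&(v_2v_3+v_1v_4)(v_0v_1v_2+v_1^3)&zy+zy\\
v_3^2(v_1v_4^2+v_2^2v_5)&0&0\\
v_2v_4(v_1v_4^2+v_2^2v_5)&v_1v_2(v_1v_2^2+v_1^2v_3)&zy
\end{array}\]
The classes add up to zero, so the symbol vanishes by (\ref{xi}).

(c) We prove this for all $L\ge4$. By Lemma \ref{cartier}, $C$ acts on $\SSS'/\SSS''\cong B$ as $\mathcal C$. So (\ref{half}) and (\ref{xi}) give $\xi_L(z^2h)=\xi_{L/2}(z\,\mathcal C(h))$ for $h\in\Z[u,z,y]$. For $r\ge2$, this reduces the claim for $(L,r)$ to the claim for $(L/2,r/2)$.

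For $r=1$, note that $y^2\equiv w_4$ modulo $(e,w_2)$. By (\ref{half}) and (\ref{rule}), our number is
\[\varphi_L\big(w_2^{L-1}w_3w_4^{L/2-2}\,v_0^3v_1v_2\big)=\varphi_{L/2}\big(w_2^{L/2-1}w_4^{L/4-1}\,v_0\cdot v_0^2\cdot v_1^2\big).\]
Modulo $w_1$, the classes $w_2$ and $w_4$ act on the two squares as $y_1+y_2$ and $y_1y_2$, where $y_1,y_2$ are the two shift operators. So the value is the coefficient of $(y_1y_2)^{L/2-1}$ in $(y_1+y_2)^{L/2-1}(y_1y_2)^{L/4-1}y_2$. This coefficient is $\binom{L/2-1}{L/4}$, which is odd.
\end{proof}

\subsection{Lengths of nonzero symbols}
We call $2a+b+d$ the \emph{weight} of $[a,b,c,d]$.

\begin{proposition}\label{weight}
A nonzero symbol has weight at most $5N/2-8$. Consequently, it satisfies
\[a+b+c+d\le13q/2-8-d/2,\]
and if $d\ge q$, then $a+b+c+d\le6q-8-d/2$.
\end{proposition}

\begin{proof}
We use induction on $N$; the case $N=8$ follows from (\ref{deg}). Suppose that the bound fails for $N\ge16$. Take a nonzero symbol of maximal weight $\omega\ge5N/2-6$, and among these one with minimal $d$.

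If $d\ge2$, consider (\ref{R0}) for $(a,b,c,d-2)$. Its right-hand side has weight $\omega/2-3\ge5N/4-6$, so it vanishes by induction. The second and third symbols on the left vanish by our choice. This is a contradiction, so $d\le1$.

By (\ref{kill}), $a<N$ and $b<N/2$. Now (\ref{deg}) forces $N\ge32$ and leaves five possibilities.
\begin{itemize}
\item $[N-1,\frac N2-2,\frac N8-4,0]$ is zero by Lemma \ref{squares}(a). Indeed, the corresponding $\rho f$ lies in $(z^{L/2},w_2^L)$.
\item $[N-1,\frac N2-1,\frac N8-6,1]$ is zero by (\ref{R2}) and (\ref{kill}).
\item $[N-2,\frac N2-3,\frac N8-4,1]$ is zero by (\ref{R1}).
\item $[N-1,\frac N2-5,\frac N8-3,1]$ is zero by (\ref{R3}) and Lemma \ref{squares}(b).
\item $[N-3,\frac N2-1,\frac N8-5,1]$ is zero by (\ref{Sq2}) for $(N-1,\frac N2-3,\frac N8-5,1)$. It occurs there with an odd coefficient, and all other terms have greater weight.
\end{itemize}
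This proves the bound on the weight.

By (\ref{deg}), $4(a+b+c+d)=4N-24+(2a+b+d)-2d$, which gives the first inequality. If $d\ge q$, then $[a,b,c,d]=[a+q,b+q,c,d-q]$ by (\ref{kill}), and the second inequality follows from the first.
\end{proof}

\begin{proposition}\label{nonzero}
For $q\ge4$ and $0\le i<q/2$ we have
\begin{equation}\label{family}
[4q-1,\ 2q-6-2i,\ q/2-1-i,\ 2i]=1.
\end{equation}
For $q\ge8$ we also have $[3q-3,1,1,2q-5]=[3q-5,2,0,2q-4]=1$.
\end{proposition}

\begin{proof}
By (\ref{R0}) and (\ref{kill}), the left-hand side of (\ref{family}) does not depend on $i$. For $i=q/2-1$, Lemma \ref{squares}(a) turns it into $\xi_L(w_2^{L-1}z^{q-1}y^{q/2-1})$, which is $1$ by Lemma \ref{squares}(c).

Relation (\ref{Sq2}) for $(4q-1,q-1,1,q-5)$, together with (\ref{kill}) and (\ref{R1}), gives
\[[4q-3,q+1,1,q-5]=[4q-1,q-2,1,q-4]=1.\]
By Lemma \ref{squares}(a,c), and since $\xi_L$ kills the multiples of $z^q$,
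\[[4q-5,q+2,0,q-4]=\xi_L(\rho\,w_2^{L-3}z^{q-1}y^{q/2-2})=\xi_L(w_2^{L-1}z^{q-1}y^{q/2-1})=1.\]
Finally, in both symbols replace $(w_2w_3)^q$ by $w_5^q$.
\end{proof}

The family (\ref{family}) ends at $d=q-2$. The next value of $d$ behaves differently.

\begin{proposition}\label{special}
Let $q\ge8$. Then $[4q-7,1,3q/4-2,q-1]=1$. Every nonzero symbol with $d\ge q-1$ satisfies $a+b+c+d-(q-1)\le19q/4-8$.
\end{proposition}

\begin{proof}
Consider a nonzero symbol with $d\ge q-1$, and put $\ell=a+b+c+d-(q-1)$. If $a<3q$, then (\ref{deg}) gives $3\ell\le11q-19+a\le14q-20$, and so $\ell<19q/4-7$.

Let $a\ge3q$. We repeatedly use that $\Phi_N$ kills the multiples of $w_2^{3q}w_5^q$. It follows that $d=q-1$, that $b$ is odd, and that $2a+3b+4c=11q-19$. By (\ref{R1})--(\ref{R3}), $a$ is odd and $c$ is even. Since $4\ell=11q-19+2a+b$, it suffices to prove that
\[2a+b\le8q-13.\]
We do so by induction on $q$. For $q=4$, no symbol with $a\ge3q$ and $d=q-1$ satisfies (\ref{deg}).

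\underline{Case $b\ge3$, $c\ge2$}: Relation (\ref{R0}) for $(a,b-2,c-1,q-1)$ shows that our symbol equals $[\frac{a-1}2,\frac{b-3}2,\frac{c-2}2,\frac q2-1]_{N/2}$. By induction, $2a+b\le2(4q-13)+5<8q-13$.

\underline{Case $b\ge3$, $c=0$}: Here $b\equiv1\pmod4$. If $a\equiv3\pmod4$, the symbol vanishes by (\ref{R2}) and Lemma \ref{squares}(b). If $a\equiv1\pmod4$, it vanishes by (\ref{Sq2}) for $(a+2,b-2,0,q-1)$ and (\ref{R1}). So this case does not occur.

\underline{Case $b=1$}: Here $a\equiv1\pmod4$. We must show that $[a,1,c,q-1]$ is $0$ for $a=4q-3$, and $1$ for $a=4q-7$. We apply in turn (\ref{R2}), then (\ref{Sq2}) for $(a+1,0,c+1,q-2)$, and then (\ref{R0}) and (\ref{R2}):
\begin{align*}
[a,1,c,q-1]&=[a-1,2,c+1,q-2]=[a+2,0,c+1,q-2]\\
&=[a+4,0,c,q-2]+[a+2,2,c+2,q-4].
\end{align*}
Since $w_2w_5+w_3w_4=yw_5$ in $B/(e)$, Lemma \ref{squares}(a) turns the last sum into
\[\xi_L\big(\rho\,y\,w_2^{(a+1)/2}w_4^{c/2}w_5^{q/2-1}\big).\]
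The term $z^2$ of $\rho$ yields a multiple of $w_2^{3L/4}w_5^{L/4}$, which contributes nothing. We are left with $\xi_L(y^2w_2^{(a+5)/2}w_4^{c/2}w_5^{q/2-1})$. For $a=4q-3$ this is zero, because $w_2^L$ divides the argument. For $a=4q-7$ we have $c=3q/4-2$, and we get $\xi_L(w_2^{L-1}z^{q/2-1}y^{5q/4-1})$. This is $1$ by Lemma \ref{squares}(c).
\end{proof}

\section{Cup-length of $\G_{n,5}$}\label{five}

Let $n\ge20$ and $N=2L=4q$, so that $q\ge8$. Let $M_n$ be the largest length $a+b+c+d$ of a monomial $w_2^aw_3^bw_4^cw_5^d$ that is nonzero in $W_{n,5}$. Let $E_n+1$ be the value claimed in Theorem \ref{thm1}. The two exceptional values of $n$ are $n=2q+4$ with $q\in\{8,16\}$, and for them $E_n=3n/2-9=3q-3$.

\begin{theorem}\label{Mn}
For all $n\ge20$ we have $M_n=E_n$.
\end{theorem}

\begin{proof}
For $f\in\Z[w_2,\ldots,w_5]$ we have
\begin{equation}\label{detect}
\int_n\zeta_1f=\Phi_N(w_5^mf),\qquad\int_n\zeta_2f=\Phi_L(f).
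\end{equation}

We first prove that $M_n\ge E_n$. By (\ref{detect}), a nonzero symbol $[a,b,c,d]_N$ with $d\ge m$ gives $M_n\ge a+b+c+d-m$.
\begin{itemize}
\item For $n\ge3q+2$, take (\ref{family}) with $i=\lceil m/2\rceil$. It gives $M_n\ge\lfloor3n/2\rfloor+q/2-8$.
\item For $n=3q+1$, Proposition \ref{special} gives $M_n\ge19q/4-8$.
\item For $2q+6\le n\le3q$, take (\ref{family}) with $i=\lceil(m-q)/2\rceil$ and replace $(w_2w_3)^q$ by $w_5^q$. This gives $M_n\ge\lfloor3n/2\rfloor-8$.
\item The last two symbols in Proposition \ref{nonzero} give the same bound for $n=2q+5$, and $M_n\ge3q-3$ for $n=2q+4$.
\item For every $n$, (\ref{family}) for $\Phi_L$ with $i=0$ gives $M_n\ge13q/4-8$.
\end{itemize}
If $n\le2q+4$ is not exceptional, then $\lfloor3n/2\rfloor\le13q/4$. So all cases are covered.

Now suppose that a monomial $f$ of length greater than $E_n$ is nonzero in $W_{n,5}$. Its degree is at least $2E_n+2$, so it pairs nontrivially with a class in $K_{n,5}$ of degree at most $5n-27-2E_n$. This degree is always at most $2n-9$. If $m+1$ or $m+2$ is a power of two, then $n>3q$ or $n\le2q+2$. In these cases $E_n\ge\lfloor3n/2\rfloor-7$, and the degree is at most $2n-12$.

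Thus Proposition \ref{gens} applies. After multiplying $f$ by a monomial, we may assume that one of the two numbers in (\ref{detect}) is nonzero.

If $\Phi_L(f)\ne0$, then the length of $f$ is at most $13q/4-8\le E_n$ by Proposition \ref{weight}. So $\Phi_N(w_5^mf)\ne0$. By Propositions \ref{weight} and \ref{special}, the length of $f$ is then at most
\[3n/2+q/2-8,\qquad19q/4-8,\qquad3n/2-8\]
for $n\ge3q+2$, $n=3q+1$ and $n\le3q$ respectively. This is a contradiction unless $n$ is exceptional and $f$ has length $3q-2$. In that case $f$ has degree $6q-4$ by (\ref{deg}), so $f=w_2^{3q-2}$. But $[3q-2,0,0,2q-4]=[4q-2,q,0,q-4]=0$ by (\ref{kill}) and (\ref{R1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\mu(n,5)>0$, the algebra $W_{n,5}$ vanishes in the top degree $5n-25$. So Poincar\'e duality on $\G_{n,5}$ gives $\cupp(\G_{n,5})\ge M_n+1$.

Conversely, take a nonzero product of positive dimensional classes, and expand those factors that belong to $W_{n,5}$. We obtain a nonzero product, with at least as many factors, of a monomial of length $\ell\le M_n$ and $r$ classes outside $W_{n,5}$. If $r\le1$, then $\ell+r\le M_n+1$. Each of the $r$ classes has degree at least $\mu(n,5)\ge n-1$, by Theorem \ref{thm3}. So if $r\ge2$, then
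\[\ell+r\le\frac{5n-25-r(n-1)}2+r\le\frac{3n-19}2\le E_n+1.\]
The result now follows from Theorem \ref{Mn}.
\end{proof}

\section{Cup-length of $\G_{n,k}$}\label{all}

Let $n$, $k$ and $r$ be as in Theorem \ref{thm2}. Denote by $w_i(x^b)$ the elementary symmetric polynomial $w_i$ evaluated at $x_1^b,\ldots,x_k^b$. We use the following classical generators of $R$. For $d=2^ia$ with $a$ odd, put $\theta_d=w_{2^i}(x^a)$. By Newton's identities, the corresponding integral symmetric function is $\pm aw_d$ modulo decomposables. So $\theta_1,\ldots,\theta_k$ generate $R$. Their advantage is that $\theta_d^{2^j}=w_{2^i}(x^{2^ja})$. Hence, in $H^*(G_{n,k})$,
\[\theta_d^{\tau(a)}=0,\quad\text{where $\tau(a)$ is the least power of two with $a\tau(a)\ge n$.}\]

\begin{proposition}\label{upper}
Both $\cupp(G_{n,k})$ and $\cupp(\G_{n,k})$ are at most $\frac n4(r^2+9r)+nk/2^r$.
\end{proposition}

\begin{proof}
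Classes outside $W_{n,k}$ have degree at least $n-k\ge2^r$. So we may assume that every factor of degree less than $2^r$ in a longest nonzero product is one of the $\theta_d$. There are at most $nk/2^r$ other factors. The number of factors $\theta_d$ with $d<2^r$ is at most
\[\sum_{e=1}^r\ \sum_{a<2^e,\ a\text{ odd}}\tau(a).\]

Let $2\le e\le r$, and let $a$ be odd with $2^{e-1}<a<2^e$. Then $\tau(a)\le2N/2^e$, and $\tau(a)\le N/2^e$ unless $a<2^en/N$. Summing over these $a$ gives at most
\[\frac N{2^e}\Big(2^{e-2}+\frac{2^en/N-2^{e-1}+1}2\Big)=\frac n2+\frac N{2^{e+1}}.\]
Since $\tau(1)=N<2n$, the inner sum in the double sum is at most $(e+4)n/2$. Adding over $e$ gives the bound.
\end{proof}

\begin{proposition}\label{lower}
Both $\cupp(G_{n,k})$ and $\cupp(\G_{n,k})$ are at least $\frac n4r^2-9nr$.
\end{proposition}

\begin{proof}
We may assume that $r\ge3$. Put $Q=N/2^r$, so that $4r\le Q<n/4$, and put $u_j=2^jQ$. For $1\le j<r$ let $H_j=\lfloor n/(4u_j)\rfloor-1$, and let
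\[\mathcal B_j=\big\{(4h+2\epsilon+1)u_j\mid1\le h\le H_j,\ \epsilon\in\{0,1\}\big\}.\]
Consider
\[f=\prod_{j=1}^{r-1}\ \prod_{b\in\mathcal B_j}\ \prod_{i=0}^{j-1}w_{2^i}(x^b).\]
For $b\in\mathcal B_j$, the factor $w_{2^i}(x^b)$ is a $u_j$-th power, and $|\mathcal B_j|\ge n/(2u_j)-4$. So $f$ is a product of at least
\[\sum_{j=1}^{r-1}j\Big(\frac n2-4u_j\Big)\ge\frac n4r(r-1)-4rN\ge\frac n4r^2-9nr\]
classes of positive degree. We show that $w_1^{N-1}f\ne0$ in $H^*(G_{n,k})$. Since $w_1^N=0$, this also implies that $f\ne0$ in $W_{n,k}$.

We use (\ref{wedge}), and view a basis element $v_I$ as $k$ particles at the positions $I\subset[0,n)$. The polynomial
\[w_1^{N-1}f=w_1^{Q-1}p_{u_0}\cdots p_{u_{r-1}}f\]
acts by distributing jumps among the particles. There are $Q-1$ \emph{unit jumps}. There are also $\nu$ \emph{long jumps}: one of length $u_j$ for each $0\le j<r$, and $2^j-1$ of length $b$ for each $b\in\mathcal B_j$. Note that $\nu\le r+(r-1)2^{r-1}\le k/2$.

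To each long jump we assign a \emph{source}, and we define its \emph{target} by adding the length of the jump. The jump $u_j$ gets the source $r-1-j$. The jumps of length $(4h+2\epsilon+1)u_j\in\mathcal B_j$ get the sources
\[2(H_j-h)u_j+pQ+r+2j+\epsilon,\qquad1\le p<2^j.\]
These $2\nu$ positions are distinct and less than $n$. Apart from the sources $0,\ldots,r-1$, all of them are at least $Q$.

Since $Q+\nu\le n-k$, we can choose $k-\nu-3$ further \emph{idle} positions in $[Q,n)$. By (\ref{stong}) for $G_{Q-r,3}$, there is a set $J_0\subset[r,Q)$ such that $v_{J_0}$ occurs in $w_1^{Q-1}v_rv_{r+1}v_{r+2}$. Let $I$ consist of $r,r+1,r+2$, the sources and the idle positions. Let $J$ consist of $J_0$, the targets and the idle positions. We claim that $v_J$ occurs in $w_1^{N-1}fv_I$.

Consider a distribution of jumps leading from $I$ to $J$. The three particles that end in $J_0$ make no long jumps, and they start at positions at most $r+2$. The sum of the elements of $J_0$ is $3r+3+(Q-1)$. So these particles start at $r,r+1,r+2$ and use all the unit jumps. Each of the $\nu$ particles at a source has to move. Hence each of them makes exactly one long jump, and the idle particles stay in place. We get a bijection from sources to targets, and we show that it is the one prescribed above.

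Long jumps preserve residues modulo $Q$. The source $r-1-j$ is alone in its residue class, so it goes to its own target. In the classes $r+2j$ and $r+2j+1$ modulo $Q$, the sources have residues in $[0,u_j)$ modulo $2u_j$, and the targets have residues in $[u_j,2u_j)$. So no jump divisible by $2u_j$ can be used there. By induction on $j$ and counting, these two classes use exactly the jumps with lengths in $\mathcal B_j$.

These jumps preserve residues modulo $u_j$, and therefore preserve the pair $(p,\epsilon)$. For fixed $(p,\epsilon)$, the prescribed source--target pairs are nested intervals. The largest $b\in\mathcal B_j$ has to be used $2^j-1$ times, and it fits only the $2^j-1$ outermost pairs with the corresponding $\epsilon$. Remove these pairs and repeat the argument. This shows that the bijection is the prescribed one.

It remains to count the ways of dividing the $2^j-1$ jumps of each length $b\in\mathcal B_j$ among the factors $w_{2^i}(x^b)$. This number is the multinomial coefficient $\binom{2^j-1}{1,2,\ldots,2^{j-1}}$, which is odd. Hence $v_J$ has coefficient $1$.
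\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By the maximality of $r$, we have $k/2^r<4(r+1)\le8r$. So the inequality follows from Propositions \ref{upper} and \ref{lower}. The asymptotic formula follows because $r=\log_2k-\log_2\log_2k+O(1)$.
\end{proof}

\end{document}
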